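\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\wc}{w_{\rm cri}}

\begin{document}
\title{The Coulomb gas on a sphere with two macroscopic charges:\\
short proofs for the droplet and the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the one-component Coulomb gas on a sphere with two external charges
proportional to the particle number $N$, Byun, Forrester and Lahiry described
the pre-critical droplet by a conformal map that depends on a root of a
quartic. We give a short self-contained proof of their result. The droplet is
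bounded by a level curve of a product of two height functions on the sphere.
The quartic locates a critical point of this product, and stereographic
projection from that point turns the droplet into an ellipse. The variational
conditions can then be checked by hand, and the electrostatic energy follows
in closed form. We also reprove their large $N$ expansion of the partition
function. One $\bar\partial$ estimate replaces the random matrix duality, and
neither charge need be an integer.
\end{abstract}

\section{Introduction}
\subsection{The model system and its two phases}\label{S1.1}

Let $N$ unit charges on the sphere $\Omega$ of diameter one interact through
the potential $-\log|\br-\br'|$, where $|\br-\br'|$ is the chord length. Write
$\sigma$ for the normalised area measure. In a stereographic coordinate $z$,
\begin{equation}\label{chord}
|\br-\br'|^2=\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)},\qquad
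d\sigma=\frac{d^2z}{\pi(1+|z|^2)^2}.
\end{equation}
Fix real numbers $Q_0,Q_1>0$. Place a charge $Q_0N$ at the south pole $\bp_0$,
where $z=\infty$, and a charge $Q_1N$ at the point $\bp_1$ where $z=w\ge0$. Set
\[
T=1+Q_0+Q_1,\qquad q_j=Q_j/T,\qquad s_j(\br)=|\br-\bp_j|^2\qquad(j=0,1).
\]
The equilibrium measure $\mu$ is the probability measure minimising
\begin{equation}\label{I}
I[\mu]=-Q_0Q_1\log s_0(\bp_1)-\sum_{j=0}^1Q_j\int\log s_j\,d\mu
-\iint\log|\br-\br'|\,d\mu(\br)\,d\mu(\br').
\end{equation}
Its support is called the droplet. The minimum value is denoted $E(w)$.

To each charge belongs the spherical cap $\{s_j<q_j\}$, of measure $q_j$. Define
$\theta,\theta_0,\theta_1\in(0,\pi/2]$ by $w=\cot\theta$ and $q_j=\sin^2\theta_j$.
The angle between the charges is then $2\theta$, and the caps have angular
radii $2\theta_j$. So the caps overlap precisely when $\theta<\theta_0+\theta_1$,
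that is, when
\[
w>\wc:=\cot(\theta_0+\theta_1)=\Big(\sqrt{Q_0(1+Q_1)}+\sqrt{Q_1(1+Q_0)}\Big)^{-1}.
\]
This is the pre-critical phase. The post-critical phase is $w<\wc$, which is
the condition \cite[Eq.~(1.7)]{BFL25}.

At inverse temperature $2$ the configuration integral is
\[
\mathcal Q_N(w)=\frac{s_0(\bp_1)^{Q_0Q_1N^2}}{N!}\int_{\Omega^N}
\prod_{j<k}|\br_j-\br_k|^2\prod_{l=1}^N s_0(\br_l)^{Q_0N}s_1(\br_l)^{Q_1N}\,d\sigma(\br_l).
\]
The partition function \cite[Eq.~(1.6)]{BFL25}, for a sphere scaled to have
fixed background density $\rho_{\rm b}$, is
$Z_N(w)=(\pi NT/\rho_{\rm b})^{N/2}e^{N^2E^{\rm post}}\mathcal Q_N(w)$, where
\[
E^{\rm post}=\frac T2+T\log T-\frac12\sum_{j=0}^1\Big((1+Q_j)^2\log(1+Q_j)-Q_j^2\log Q_j\Big).
\]

We give new proofs of the two main results of Byun, Forrester and Lahiry
\cite{BFL25}. The first, their Proposition 1.1, exhibits the phase transition.

\begin{prop}\label{P1}
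If $0\le w<\wc$, then $\log Z_N(w)=\log Z_N(0)+{\rm O}(e^{-\epsilon N})$ for some
$\epsilon>0$. Moreover, there is the asymptotic expansion
\begin{equation}\label{exp}
\log Z_N(0)\sim-\frac N2\log\frac{\rho_{\rm b}}{2\pi^2}
+\frac1{12}\sum_{j=0}^1\log\frac{Q_j}{1+Q_j}-\frac1{12T}+\sum_{k=1}^\infty\frac{c_k}{N^{2k}},
\end{equation}
where, in terms of the Bernoulli numbers,
\[
c_k=\frac{B_{2k+2}}{4k(k+1)}\sum_{j=0}^1\Big((1+Q_j)^{-2k}-Q_j^{-2k}\Big)
-\frac{B_{2k+2}}{(2k+1)(2k+2)T^{2k+1}}.
\]
If $w>\wc$, then $\log Z_N(w)=-N^2(E(w)-E^{\rm post})+{\rm o}(N^2)$, and
$E(w)-E^{\rm post}$ is positive and strictly increasing in $w$.
\end{prop}

The term $-1/(12T)$ corrects the formula printed in \cite{BFL25}; see Remark
\ref{R3}. The second result is the determination of the pre-critical droplet.
Part (b) below is \cite[Prop.~2.7]{BFL25}. Part (a), from which we deduce it,
appears to be new.

\begin{prop}\label{P2}
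Let $w>\wc$, and let $\alpha$ be the smallest positive root of
\begin{multline}\label{quartic}
wQ_0+\big(1+2Q_0-(Q_0+Q_1)w^2\big)\alpha-3Tw\alpha^2\\
+\big(-1-2Q_1+(2+Q_0+Q_1)w^2\big)\alpha^3+(1+Q_1)w\alpha^4=0.
\end{multline}
{\rm(a)} Let $\kappa$ be the maximum of $(q_0-s_0)(q_1-s_1)$ on the intersection
of the two caps. It is attained at $z=1/\alpha$. The equilibrium measure is
$T\sigma|_D$, where
\begin{equation}\label{D}
D=\big\{s_0>q_0,\ \ s_1>q_1,\ \ (s_0-q_0)(s_1-q_1)\ge\kappa\big\}.
\end{equation}
Stereographic projection from the point $z=1/\alpha$ maps $D$ onto a solid ellipse.

\smallskip\noindent
{\rm(b)} In the coordinate $z$, the unit disk is mapped conformally onto the
complement of $D$ by
\begin{equation}\label{zeta}
\zeta(v)=\frac Rv\,\frac{1-bv}{1-av},\qquad a=R\alpha,\quad b=\frac\beta R,
\end{equation}
where $R>0$ and
\begin{equation}\label{par}
\beta=\frac{1+Q_1}{Q_0}\,\alpha,\qquad
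R^2=\frac{(\beta+w)\mathcal A-1}{\alpha w\mathcal A^2},\qquad
\mathcal A=\frac{1+\alpha^2}{\beta+w+(1-\beta w)\alpha}.
\end{equation}
Furthermore $0<a<1$ and $a<b$.
\end{prop}

\subsection{Comparison with earlier work}

For disjoint caps the droplet is their complement \cite{BDSW18}. For overlapping
caps and $Q_0=Q_1$, Criado del Rey and Kuijlaars \cite{CK19} proved that the
droplet projects to an ellipse. They used an auxiliary equilibrium problem on
the line and a growth argument. Proposition \ref{P2}(a) extends their result to
unequal charges. In general the complement of the droplet projects to a union
of quadrature domains \cite{LD21}.

The derivation of Proposition \ref{P2}(b) in \cite{BFL25} takes the form
\eqref{zeta} from \cite{CC03,EM07} and matches poles and residues. Computer
algebra reduces the resulting equations to \eqref{quartic}. The root is then
selected through two discriminants, also found by computer algebra, and
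continuation from the case $Q_0=Q_1$. The variational inequality off the droplet
is not checked there directly. The later paper \cite{BFKL25} takes this
conformal map as an input. In the recent solution of the hyperbolic analogue
\cite{BCM26}, the droplet is again described through a system of equations for
the parameters of a rational map.

Proposition \ref{P1} is obtained in \cite{BFL25} from a duality with the Jacobi
unitary ensemble, the limiting density of that ensemble, and a large deviation
estimate outside its support. The duality requires one of $Q_0N,Q_1N$ to be an
integer. For related results on moving a hole in a planar droplet, see
\cite{BSY24,Ro25}.

Several of our tools are borrowed. The function $G$ of \S\ref{S2.2} is the
spherical Schwarz function of \cite{CK19,BFKL25}. Proving the variational
inequality by excluding critical points is a known device; see
\cite[\S7]{BM15}. Differentiating the partition function in the position of a
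charge is the strategy of \cite{BSY24}. The trial function of \S\ref{S3.2} is
modelled on the planar orthogonal polynomials of \cite{BBLM15}, and it is
corrected to a polynomial by the $\bar\partial$ method of \cite{AHM10,HW21}.

\subsection{Summary of the method and outline}

The simplification in \S\ref{S2} comes from starting with the equation
$(s_0-q_0)(s_1-q_1)=\kappa$ for the boundary. When this is continued
analytically, a pole of one factor forces a zero of the other, and this says
that the charges have the right strengths. So there are no residue equations to
solve. The one remaining parameter is the zero of a monotone function.
Proposition \ref{P2} is proved in \S\S\ref{S2.1}--\ref{S2.3}, with Frostman's
criterion as the only input from potential theory. The energy is evaluated in
\S\ref{S2.4}.

In \S\ref{S3} we prove Proposition \ref{P1}. The force between the charges is a
Laurent coefficient of a function of least norm, and in the post-critical phase
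a single trial function shows that it is exponentially small. This argument is
independent of Proposition \ref{P2}. The critical window about $\wc$ is not
considered.

\section{The equilibrium measure}\label{S2}

For a compact set $D\subset\Omega\setminus\{\bp_0,\bp_1\}$, put
\[
\nu=\sigma|_D+q_0\delta_{\bp_0}+q_1\delta_{\bp_1},\qquad
U(\br)=-\int\log|\br-\br'|^2\,d\nu(\br').
\]
Frostman's criterion \cite[Th.~I.3.3]{ST97}, transferred to the sphere by
\eqref{chord}, states the following. If $\sigma(D)=1/T$, and $U$ is constant on
$D$ and nowhere smaller than this constant, then $T\sigma|_D$ is the unique
minimiser of \eqref{I}.

For $w\le\wc$ the complement of the two caps meets these conditions
\cite{BDSW18}. Indeed, $\sigma$ has constant potential, and $\nu-\sigma$ is a sum
of two neutral measures, each rotationally symmetric in its own cap. The
potential of the $j$th is constant outside the cap, and inside it is larger by
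$\int_{s_j}^{q_j}\frac{q_j-s}{s(1-s)}\,ds$. In the rest of this section $w>\wc$.

\subsection{Choice of stereographic projection}\label{S2.1}

The function
\[
g_j(\phi)=\frac{q_j-\sin^2\phi}{\sin2\phi}=\tfrac12\big(q_j\cot\phi-(1-q_j)\tan\phi\big)
\]
decreases strictly from $+\infty$ on $(0,\pi/2)$ and vanishes at $\theta_j$.
Hence there is exactly one pair $\phi_0,\phi_1>0$ with
\begin{equation}\label{phi}
\phi_0+\phi_1=\theta,\qquad g_0(\phi_0)=g_1(\phi_1)=:\lambda,
\end{equation}
and $\lambda>0$ because $\theta<\theta_0+\theta_1$. Put $\alpha=\tan\phi_0$, so
that $\tan\phi_1=(1-w\alpha)/(w+\alpha)$. Clearing denominators in \eqref{phi} gives
\[
\big(Q_0-(1+Q_1)\alpha^2\big)(1-w\alpha)(w+\alpha)
=\alpha\big(Q_1(w+\alpha)^2-(1+Q_0)(1-w\alpha)^2\big),
\]
which is \eqref{quartic}. The range $0<\phi_0<\theta$ corresponds to
$0<\alpha<1/w$. So $\alpha$ is the only root in $(0,1/w)$, and in particular it
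is the smallest positive root.

The involution $\xi=M(z):=(z+\alpha)/(\alpha z-1)$ preserves \eqref{chord}. It
sends $1/\alpha$ to $\infty$, and it sends the two charges to
\[
\xi_0=\cot\phi_0>0,\qquad \xi_1=-\cot\phi_1<0.
\]
Write $\xi=x+iy$, $t=1+|\xi|^2$ and $x_j=\frac12(\xi_j-1/\xi_j)$. Thus
$x_0=\cot2\phi_0$ and $x_1=-\cot2\phi_1$, and $x_0>x_1$ since $2\theta<\pi$.
By \eqref{chord},
\[
s_0=|\xi\sin\phi_0-\cos\phi_0|^2/t,\qquad s_1=|\xi\sin\phi_1+\cos\phi_1|^2/t.
\]
Since $q_j=\sin^2\phi_j+\lambda\sin2\phi_j$, it follows that
\begin{equation}\label{sq}
s_0-q_0=\sin2\phi_0\Big(\frac{x_0-x}t-\lambda\Big),\qquad
s_1-q_1=\sin2\phi_1\Big(\frac{x-x_1}t-\lambda\Big).
\end{equation}
The product of these at $\xi=\infty$ is
\[
\kappa':=\lambda^2\sin2\phi_0\sin2\phi_1=(q_0-\sin^2\phi_0)(q_1-\sin^2\phi_1).
\]
With $L=\lambda(x_0-x_1)>0$, multiplying out gives
\begin{equation}\label{key}
(s_0-q_0)(s_1-q_1)-\kappa'=\frac{\sin2\phi_0\sin2\phi_1}{t^2}\Big((x_0-x)(x-x_1)-Lt\Big).
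\end{equation}

Consider the set
\begin{equation}\label{ell}
(x_0-x)(x-x_1)\ge L(1+x^2+y^2).
\end{equation}
It has an interior point. Indeed, at $\xi=\tan(\phi_1-\phi_0)$ we have
$s_j=\cos^2\phi_{1-j}$, so $s_j-q_j>q_{1-j}-\sin^2\phi_{1-j}>0$ and \eqref{key}
is positive. Hence \eqref{ell} is a solid ellipse. It lies in the strip
$x_1<x<x_0$, and its major axis is vertical because $1+L>L$.

On this ellipse both factors on the left of \eqref{ell} are less than
$x_0-x_1$, so both exceed $\lambda t$. By \eqref{sq}, the ellipse therefore lies
where $s_0>q_0$ and $s_1>q_1$. Consequently \eqref{key} is negative on the
intersection of the caps, except at $\xi=\infty$, which belongs to that
intersection as $\lambda>0$. This proves that $\kappa'=\kappa$, that the maximum
is attained at $z=1/\alpha$, and that the set $D$ in \eqref{D} is the ellipse
\eqref{ell}.

\subsection{The variational conditions}\label{S2.2}

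Parametrise the exterior of the ellipse by
\[
\xi=J(u)=x_{\rm c}+Au-B/u,\qquad |u|\ge1,
\]
where $x_{\rm c}$ is the centre and $A>B>0$. Regard $S=J(1/u)$ as a holomorphic
function of $\xi$. Then $S=\bar\xi$ on $\partial D$, and
$S=-(B/A)\xi+{\rm O}(1)$ at infinity. Replace $\bar\xi$ by $S$ in the expressions
$\bar\xi/t$, $x$ and $s_j$. This gives
\[
G=\frac S{1+\xi S},\qquad X=\frac{\xi+S}2=x_{\rm c}+\frac{A-B}2\Big(u+\frac1u\Big),
\]
and
\begin{equation}\label{shat}
\hat s_j=\frac{(\xi-\xi_j)(S-\xi_j)}{(1+\xi_j^2)(1+\xi S)}
=\frac{(\xi-\xi_j)\big((1+\xi_j\xi)G-\xi_j\big)}{1+\xi_j^2}.
\end{equation}
These are rational in $u$. Since \eqref{key} vanishes for $|u|=1$, we have identically
\begin{equation}\label{curve}
L(1+\xi S)=(x_0-X)(X-x_1),\qquad(\hat s_0-q_0)(\hat s_1-q_1)=\kappa.
\end{equation}

\begin{prop}\label{P2.1}
The only poles of $G$ outside $D$ are simple poles at $\xi_0$ and $\xi_1$, with
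residues $q_0$ and $q_1$.
\end{prop}

\begin{proof}
The ellipse lies in the strip $x_1<x<x_0$. So $X=x_j$ has exactly one root $u_j$
with $|u_j|\ge1$, this root is simple, and $u_0>1$, $u_1<-1$. By the first
identity in \eqref{curve}, these are the zeros of $1+\xi S$. At $u_j$ we have
$\xi S=-1$ and $\xi+S=\xi_j-1/\xi_j$, so $\{\xi,S\}=\{\xi_j,-1/\xi_j\}$. As
$\xi-S=(A+B)(u-1/u)$ has the sign of $u_j$, which is that of $\xi_j$, we get
\begin{equation}\label{uj}
J(u_j)=\xi_j,\qquad J(1/u_j)=-1/\xi_j.
\end{equation}
Thus $G$ has simple poles at $\xi_0,\xi_1$ and no others. By \eqref{shat}, the
residue at $\xi_j$ is $\hat s_j(\xi_j)$. Also $\hat s_{1-j}$ has a pole at
$\xi_j$, because $\xi_0\ne\xi_1$ and $\xi_0\xi_1<-1$. The second identity in
\eqref{curve} now forces $\hat s_j(\xi_j)=q_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}{\rm(a)}]
Extend $G$ continuously to $D$ by $G=\bar\xi/t$. Since
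$\bar\partial(\bar\xi/t)=1/t^2$, Proposition \ref{P2.1} gives
$\bar\partial G=\pi\nu$ as distributions. Also $G\sim1/\xi$ at infinity. By
Liouville's theorem $G(\xi)=\int d\nu(\eta)/(\xi-\eta)$, and $\nu$ has mass one.
Hence $\sigma(D)=1-q_0-q_1=1/T$, and by \eqref{chord}
\begin{equation}\label{dU}
\partial U=\bar\xi/t-G.
\end{equation}
In particular $U$ is constant on $D$.

The function $U$ is continuous on the sphere, with value $+\infty$ at the two
charges, so it attains its minimum. At any other finite point outside $D$,
\[
\partial U=\frac{\bar\xi-S}{t(1+\xi S)},\qquad
\bar\xi-S=(|u|^2-1)\Big(\frac Au+\frac B{\bar u}\Big)\ne0,
\]
so the minimum is not attained there. For $\xi=iy$ with $y\to+\infty$, the same
formula gives
\[
\partial_yU=-2\,{\rm Im}\,\partial U\sim2(A/B-1)y^{-3}>0,
\]
so it is not attained at infinity either. The minimum is therefore attained on
$D$, and Frostman's criterion applies.
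\end{proof}

\subsection{The conformal map with $Q_0N$ at the south pole}\label{S2.3}

\begin{proof}[Proof of Proposition \ref{P2}{\rm(b)}]
The map $m(v)=(u_0\pm v)/(1\pm u_0v)$ takes the unit disk onto $|u|>1$, and
$m(1/v)=1/m(v)$. So $\zeta=M\circ J\circ m$ is a real rational function of degree
two that maps the disk conformally onto the complement of $D$. By \eqref{uj},
$\zeta(0)=M(1/\alpha)=\infty$ and $\zeta(\infty)=M(-\alpha)=0$. Hence
$\zeta(v)=R(1-bv)/(v(1-av))$ with $R,a,b$ real and $a\ne0$. Choose the sign in
$m$ so that $R>0$. We read off the parameters at three points.

First, $J(0)=J(\infty)=\infty$. So $\zeta=1/\alpha$ at two mutually reciprocal
points, which are the roots of $av^2-(1+R\alpha b)v+R\alpha$. Thus $a=R\alpha$.

Second, $\hat s_0=1/(1+\zeta(v)\zeta(1/v))$, since this holds for $|v|=1$. At
$v=0$ we know that $\hat s_0=q_0$. This gives $R^2b/a=(1+Q_1)/Q_0$, that is,
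$b=\beta/R$.

Third, define $\mathcal A\neq0$ by $m(R\mathcal A)=u_1$. By \eqref{uj},
$\zeta(R\mathcal A)=w$ and $\zeta(1/(R\mathcal A))=-1/w$. These equations read
\[
\alpha wR^2\mathcal A^2=(\beta+w)\mathcal A-1,\qquad
wR^2\mathcal A^2=\alpha-(1-\beta w)\mathcal A.
\]
The first is the formula for $R^2$ in \eqref{par}. Subtracting $\alpha$ times the
second gives the formula for $\mathcal A$.

Finally, $a<1$ because $\zeta$ has only one pole in the closed disk. The critical
points $\pm i\sqrt{B/A}$ of $J$ are not real, so neither are those of $\zeta$.
The latter solve $abv^2-2av+1=0$, whence $a<b$.
\end{proof}

\begin{remark}
In \cite{BFL25} the root $\alpha$ is also characterised by its expansion in odd
powers of $1/w$. With $\alpha=\gamma/w$, equation \eqref{quartic} takes the form
$Q_0-(Q_0+Q_1)\gamma+w^{-2}p(\gamma,w^{-2})=0$ for a polynomial $p$. For large $w$
the implicit function theorem gives a root
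$\gamma=Q_0/(Q_0+Q_1)+{\rm O}(w^{-2})$ analytic in $w^{-2}$. It lies in $(0,1)$,
so it is the root found above.
\end{remark}

\subsection{Electrostatic energy}\label{S2.4}

The constant $\kappa$ also measures the force between the charges. This gives a
closed form for $E(w)$, and so for the constant $\mathcal K_N^{\rm pre}$ of
\cite[\S2.4]{BFL25}, which is $e^{N^2E(w)}$ at inverse temperature $2$. Define
\begin{align*}
2\Phi(y_0,y_1)={}&(Q_0-Q_1)^2\log|y_0-y_1|+\log(1-y_0-y_1)\\
&-\sum_{j=0}^1\Big(Q_j^2\log y_j+(1+Q_{1-j})^2\log(1-y_j)\Big),
\end{align*}
where the first term is omitted if $Q_0=Q_1$.

\begin{prop}\label{P2.2}
The energy $E(w)$ is continuous for $w>0$. For $w>\wc$,
\[
wE'(w)=2T^2\kappa,\qquad E(w)-E(\wc)=\Phi(\sin^2\phi_0,\sin^2\phi_1)-\Phi(q_0,q_1).
\]
\end{prop}

\begin{proof}
In both phases the droplet avoids the caps. So if $\mu$ is frozen and $\bp_1$ is
moved slightly, $I[\mu]$ varies smoothly, with locally uniform bounds. It stays
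above $E$ and equals $E$ initially. Hence $E$ is locally Lipschitz, and wherever
it is differentiable it has the same derivative as $I[\mu]$.

Let $U_1=U+q_1\log s_1$, which is smooth near $\xi_1$, and let
$f=\partial U_1(\xi_1)$, which is real by symmetry. By \eqref{dU},
\[
G=\frac{q_1}{\xi-\xi_1}+\frac{(1-q_1)\xi_1}{1+\xi_1^2}-f+{\rm O}(\xi-\xi_1).
\]
Substituting in \eqref{shat} gives, as $\xi\to\xi_1$,
\[
\hat s_1-q_1=-f\cdot(\xi-\xi_1)+{\rm O}\big((\xi-\xi_1)^2\big),\qquad
\hat s_0\sim\frac{q_1(1+\xi_1^2)\sin\theta\cos\theta}{\xi-\xi_1}.
\]
So \eqref{curve} yields $\kappa=-q_1(1+\xi_1^2)f\sin\theta\cos\theta$. The part of
$I[\mu]$ that depends on $\bp_1$ is $T^2q_1U_1(\bp_1)$. Increasing $\theta$ moves
$\xi_1=-\cot\phi_1$ to the right at speed $1+\xi_1^2$. Therefore
\begin{equation}\label{force}
\frac{dE}{d\theta}=2T^2q_1(1+\xi_1^2)f=-\frac{2T^2\kappa}{\sin\theta\cos\theta}.
\end{equation}
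The right side is continuous, so this holds for all $w>\wc$. It is the first claim.

For the second, put $y_j=\sin^2\phi_j$ and $\psi=\phi_0-\phi_1$. By \eqref{phi},
$\psi=0$ if and only if $Q_0=Q_1$, and
\begin{align*}
y_0-y_1&=\sin\psi\sin\theta,& q_0-q_1&=\sin\psi\,(\sin\theta+2\lambda\cos\theta),\\
1-y_0-y_1&=\cos\psi\cos\theta,& 1-q_0-q_1&=\cos\psi\,(\cos\theta-2\lambda\sin\theta).
\end{align*}
Hence
\begin{align*}
\frac2{T^2}\frac{\partial\Phi}{\partial y_0}={}&
\frac{\sin\psi}{\sin\theta}(\sin\theta+2\lambda\cos\theta)^2
-\frac{\cos\psi}{\cos\theta}(\cos\theta-2\lambda\sin\theta)^2\\
&-(\sin\phi_0+2\lambda\cos\phi_0)^2+(\cos\phi_0-2\lambda\sin\phi_0)^2.
\end{align*}
As $\theta+\psi=2\phi_0$, the terms of degree $0$ and $1$ in $\lambda$ cancel.
What remains is
\[
4\lambda^2\Big(\frac{\sin\psi}{\sin\theta}-\frac{\cos\psi}{\cos\theta}\Big)
=-\frac{4\lambda^2\sin2\phi_1}{\sin\theta\cos\theta}.
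\]
So $\partial\Phi/\partial\phi_0$ equals the right side of \eqref{force}, and by
symmetry so does $\partial\Phi/\partial\phi_1$. The $\phi_j$ are smooth functions
of $\theta$ with sum $\theta$, so $d\Phi/d\theta=dE/d\theta$. It remains to note
that $\phi_j\to\theta_j$ as $w$ decreases to $\wc$.
\end{proof}

\begin{remark}
The form of $\Phi$ was suggested by the Jacobi rate function of \cite{RKC12},
which enters \cite[\S4]{BFL25}, written with endpoints $\sin^2\psi$ and
$\sin^2\theta$. The proof does not use this connection.
\end{remark}

\section{The partition function}\label{S3}

\subsection{Antipodal charges}\label{S3.1}

For $w=0$ the monomials are orthogonal and their norms are beta integrals. As in
\cite[\S4]{FF11},
\[
\mathcal Q_N(0)=\prod_{l=0}^{N-1}\frac{\Gamma(Q_0N+l+1)\Gamma(Q_1N+l+1)}{\Gamma(TN+1)}
=\frac1{\Gamma(TN+1)^N}\prod_{j=0}^1\frac{\mathsf G((1+Q_j)N+1)}{\mathsf G(Q_jN+1)},
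\]
with $\mathsf G$ the Barnes function. Substituting the classical expansions
\begin{align*}
\log\mathsf G(x+1)&\sim\Big(\frac{x^2}2-\frac1{12}\Big)\log x-\frac{3x^2}4+\frac x2\log2\pi
+{\rm const}+\sum_{k\ge1}\frac{B_{2k+2}}{4k(k+1)x^{2k}},\\
\log\Gamma(x+1)&\sim x\log x-x+\frac12\log2\pi x+\frac1{12x}
+\sum_{k\ge1}\frac{B_{2k+2}}{(2k+1)(2k+2)x^{2k+1}}
\end{align*}
gives \eqref{exp}.

\begin{remark}\label{R3}
The term $-1/(12T)$ in \eqref{exp} is $-N$ times the term $1/(12x)$ of Stirling's
series at $x=TN$. It is absent from \cite[Prop.~4.1]{FF11}, and so from
\cite[Eq.~(1.8)]{BFL25}, in the arXiv versions of those papers.
\end{remark}

\subsection{Moving a charge in the post-critical phase}\label{S3.2}

We use H\"ormander's estimate in one variable \cite[\S4.2]{Ho94}. If $\Psi$ is
subharmonic on $\mathbb C$ and $g$ is smooth with compact support, then
$\bar\partial h=g$ has a solution with
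\begin{equation}\label{Hor}
\int|h|^2e^{-\Psi}\frac{d^2z}{1+|z|^2}\le\int|g|^2e^{-\Psi}(1+|z|^2)\,d^2z.
\end{equation}

\begin{prop}\label{P3.1}
Let $0<w_1<\wc$. There is $\epsilon>0$ such that
$\frac d{d\theta}\log\mathcal Q_N={\rm O}(e^{-\epsilon N})$, uniformly for $0<w\le w_1$.
\end{prop}

\begin{proof}
Put
\[
V(z)=T\log(1+|z|^2)-Q_1\log|z-w|^2,\qquad
\|F\|^2=\int|F|^2e^{-NV}\frac{d^2z}{1+|z|^2}.
\]
By \eqref{chord} the particles have density proportional to
$\prod_{j<k}|z_j-z_k|^2\prod_le^{-NV(z_l)}/(1+|z_l|^2)$. By Heine's formula, the
average $P(z)=\langle\prod_l(z-z_l)\rangle$ is the monic polynomial of degree $N$
of least norm. For $|z|>w$,
\begin{equation}\label{Laurent}
P(z)(1-w/z)^{Q_1N}=z^N-\Delta z^{N-1}+\cdots,\qquad
\Delta=Q_1Nw+\Big\langle\sum_lz_l\Big\rangle.
\end{equation}
Moving $\bp_0$ from $\infty$ to $1/\tau$, with $\tau$ small and real, lowers
$\theta$ by $\arctan\tau$. It multiplies $s_0(z)$ by $|1-\tau z|^2/(1+\tau^2)$.
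Differentiating at $\tau=0$, as is allowed once $Q_0N>1$, gives
\[
\frac d{d\theta}\log\mathcal Q_N=2Q_0N\,{\rm Re}\,\Delta.
\]
So it suffices to show that $\Delta$ is exponentially small.

The cap about $\bp_0$ is $|z|>r_0$, where $r_0^2=(1+Q_1)/Q_0$. Choose
$r_1<r_2<r_0$ such that the cap about $\bp_1$ lies in $|z|<r_1$ for all
$w\le w_1$. The annulus $r_1\le|z|\le r_2$ then lies in the droplet. Let $\chi$ be
smooth with $0\le\chi\le1$, equal to $0$ for $|z|\le r_1$ and to $1$ for
$|z|\ge r_2$. Set
\[
F=\chi\,z^N(1-w/z)^{-Q_1N},\qquad \Lambda(r)=\frac{r^{2(1+Q_1)}}{(1+r^2)^T},\qquad
m_k=\int_{|z|>r_1}\frac{\Lambda(|z|)^N}{|z|^{2k}}\,\frac{d^2z}{1+|z|^2}.
\]
Then $|F|^2e^{-NV}=\chi^2\Lambda^N$, so $\|F\|^2\le m_0$. The function $\Lambda$
increases strictly up to its maximum at $r_0$. Hence $m_0$ and $m_1$, which do
not depend on $w$, are both $\Lambda(r_0)^Ne^{{\rm o}(N)}$.

By the post-critical variational conditions at the start of \S\ref{S2}, there is
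a subharmonic function $W(z)=\int\log|z-z'|^2d\mu(z')+{\rm const}$ with $W\le V$
everywhere and $W=V$ on the droplet. Apply \eqref{Hor} with $\Psi=NW$ and
$g=\bar\partial F$, which is supported in the annulus. The solution satisfies
\[
\|h\|^2\le\int|h|^2e^{-NW}\frac{d^2z}{1+|z|^2}\le C\Lambda(r_2)^N,
\]
where $C$ depends only on $\chi$. At infinity $W=\log|z|^2+{\rm O}(1)$ and
$F-z^N={\rm O}(z^{N-1})$. So the entire function $F-h-z^N$ is square integrable
against $|z|^{-2N-2}$ on $|z|>1$, and is therefore a polynomial of degree less
than $N$. Thus $F-h$ is monic of degree $N$, and $\|P\|\le\|F-h\|$.

On the other hand, Parseval's identity for \eqref{Laurent} on the circles
$|z|=r>r_1$ bounds $\|P\|$ from below. Together,
\[
m_0+|\Delta|^2m_1\le\|P\|^2\le\big(\sqrt{m_0}+\|h\|\big)^2.
\]
Hence $|\Delta|^2\le(\Lambda(r_2)/\Lambda(r_0))^{N/2}e^{{\rm o}(N)}$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

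For $w<\wc$, integrate Proposition \ref{P3.1} from $\theta$ to $\pi/2$ and use
\S\ref{S3.1}.

For the last assertion we use the standard limit
$N^{-2}\log\mathcal Q_N(w)\to-E(w)$, valid for every $w$. The lower bound is
Jensen's inequality for the product measure $\mu^{\otimes N}$, since
$d\mu/d\sigma=T$ on the droplet. For the upper bound put
$\omega=s_0^{Q_0}s_1^{Q_1}\le1$. The integrand is at most
$\prod_{j<k}|\br_j-\br_k|^2\omega(\br_j)\omega(\br_k)$. By the weighted Fekete
theorem \cite[Th.~III.1.3]{ST97}, the logarithm of the maximum of this product
is $-N^2(E(w)+Q_0Q_1\log s_0(\bp_1))+{\rm o}(N^2)$.

Thus $\log Z_N(w)=-N^2(E(w)-E^{\rm post})+{\rm o}(N^2)$ for every $w$. Comparison
with \eqref{exp} shows that $E=E^{\rm post}$ for $w<\wc$, and by continuity also
at $\wc$. For $w>\wc$ we have $\kappa>0$, so $E$ is strictly increasing there by
Proposition \ref{P2.2}. \hfill$\square$

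\end{document}
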